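\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perturbed Dirac operators without constant rank]{Perturbed Dirac Operators Without Constant Rank: A Classification for the Kato Square Root Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

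\begin{abstract}
Let $D$ be a self-adjoint first order system with constant coefficients on $\R^n$, and let $B$ be a bounded measurable accretive matrix. The first order approach to boundary value problems rests on the theorem of Axelsson, Keith, and McIntosh that $DB$ has bounded $H^\infty$ functional calculus when the symbol of $D$ has constant rank. In this paper we study what happens when the rank varies.

Our main result classifies, in all dimensions, the injective operators $D$ for which the conclusion survives. The functional calculus is bounded for all $B$, or equivalently the Kato square root estimate holds for all operators $DBD$, if and only if the symbol satisfies $D(\eta)\mc{N}(D(\xi))\cap\mc{R}(D(\xi))=\{0\}$ for all $\xi,\eta\in\R^n$.

Sufficiency comes from a $T(b)$ estimate for martingales in several entangled directions, and covers in particular all systems of transport equations. Necessity yields counterexamples to the square root estimate for differential operators on the plane, with coefficients arbitrarily close to the identity.
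\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and context}

This paper concerns the operators $DB$ on $L^2=L^2(\R^n:\C^N)$, where
\[
D=-i\sum_{k=1}^nA_k\partial_k
\]
with constant Hermitean matrices $A_k$, and where $B\in L^\infty(\R^n:\mc{L}(\C^N))$ is \emph{accretive}: $\re(B(x)v,v)\geq c|v|^2$ for some $c>0$. We write $D(\xi)=\sum\xi_kA_k$ for the symbol. The operator $D$ is self-adjoint, and it is injective exactly when $\det D(\xi)$ does not vanish identically. The operators $DB$ and $BD$ are similar and bisectorial.

\subsubsection{The rank condition}

The following theorem is from \cite{AKM}; see \cite{AAM} for a direct proof in this setting. There the hypothesis appears in the equivalent form $\nm{\nabla u}_2\lesssim\nm{Du}_2$ for $u\in\overline{\mc{R}(D)}$.

\begin{thm}[Axelsson--Keith--McIntosh]\label{thm:AKM}
Suppose that the rank of $D(\xi)$ is the same for all $\xi\neq0$. Then for every accretive $B$, the operator $DB$ has bounded $H^\infty$ functional calculus on the closure of its range.
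\end{thm}

This contains the boundedness of the Cauchy integral on Lipschitz curves \cite{CMM} and the solution of the Kato square root problem \cite{AHLMT}. It shows that $\sgn(DB)$ is bounded, so that data in $\overline{\mc{R}(D)}$ split into traces of solutions of $\partial_tF+DBF=0$ on the upper and lower half-spaces. This splitting is the starting point for the theory of boundary value problems developed by Amenta and Auscher \cite{AA}. No such theorem holds for abstract Hilbert space operators, by an example of McIntosh \cite{M72}.

Theorem \ref{thm:AKM} and the square root estimate have been extended to $L^p$ \cite{HMP}, to operators with potentials \cite{Ba}, to rough domains and boundary conditions \cite{BEH,BR}, and to kinetic operators \cite{Ny}. In these results the unperturbed operator still controls some smoothness in every direction, modulo its null space. This is lost when the rank of $D(\xi)$ varies. We know of no earlier result in that case, except for operators which have constant rank once some passive variables are frozen. The first undecided example is $D=-i\operatorname{diag}(\partial_1,\partial_2)$.

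\subsubsection{The classification theorem}

\begin{dfn}
We say that $D$ is \emph{rigid} if
\[
D(\eta)\,\mc{N}(D(\xi))\cap\mc{R}(D(\xi))=\{0\}\qquad(\xi,\eta\in\R^n).
\]
\end{dfn}

\begin{thm}[Classification]\label{thm:main}
Suppose that $D$ is injective. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $D$ is rigid.
\item For every accretive $B$, the operator $DB$ has bounded $H^\infty$ functional calculus on $L^2$.
\item For every accretive $B$, we have $\mc{D}(\sqrt{DBD})=\mc{D}(D)$ and $\nm{\sqrt{DBD}\,u}_2\simeq\nm{Du}_2$.
\item There exists $\eps>0$ such that $\sgn(DB)$ is bounded whenever $\nm{B-I}_\infty<\eps$.
\end{enumerate}
\end{thm}

Here $DBD$ is the maximal accretive operator associated with the form $\langle BDu,Dv\rangle$.

If the matrices $A_k$ commute, then $D(\eta)$ preserves $\mc{N}(D(\xi))$, so $D$ is rigid. Hence the square root estimate holds for the system
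\[
(Lu)_i=-\sum_{j=1}^N(v_i\cdot\nabla)\big(B_{ij}\,v_j\cdot\nabla u_j\big)
\]
with any nonzero $v_1,\dots,v_N\in\R^n$, although each unknown is differentiated in only one direction. More generally, a direct sum of operators, each elliptic in the variables of its own subspace of $\R^n$, is rigid.

On the other hand, the characteristic set $\{\det D(\xi)=0\}$ of a rigid operator is a finite union of subspaces (Proposition \ref{prop:rigid}). Thus all four statements fail if this set is curved, as it is for the light cone. They also fail for
\[
D=-i\begin{bmatrix}\partial_2&\partial_1\\ \partial_1&0\end{bmatrix}\quad\text{on }\R^2,
\]
whose characteristic set is a line.

\begin{rmk}
The usual commutator proof of off-diagonal estimates for the resolvents of $DB$ needs no rank condition. So for rigid $D$, the operators $DB$ and $BD$ satisfy the Standard Assumptions of \cite{AA}, and the theory of adapted Besov--Hardy--Sobolev spaces constructed there applies to them.
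\end{rmk}

Neither our positive result nor our two constructions of counterexamples use injectivity. One consequence is that the class of good operators is not closed under direct sums.

\begin{thm}\label{thm:sum}
Let $n\geq3$, and let
\[
D=\begin{bmatrix}0&\operatorname{div}\\-\nabla&0\end{bmatrix}\oplus(-i\partial_1).
\]
For every $\eps>0$ there exists $B$ with $\nm{B-I}_\infty<\eps$ such that $\sgn(DB)$ is unbounded.
\end{thm}

We do not obtain a full classification of non-injective operators. In particular we do not know whether Theorem \ref{thm:sum} holds when $n=2$.

\subsubsection{Entangled singular integrals}

For $D=-i\operatorname{diag}(\partial_1,\partial_2)$, the derivative of $B\mapsto\sgn(DB)$ at $B=I$ is essentially the twisted paraproduct with exponents $(2,2,\infty)$. Its boundedness was proven by Kova\v{c} \cite{K12}, using an extension of the range of exponents due to Bernicot \cite{Be}. Our positive result stands to this theorem as the Cauchy integral stands to Calder\'on's first commutator. Dyadic forms attached to more general graphs and hypergraphs were treated in \cite{K11,St}. Estimates for individual forms do not suffice here, since we allow arbitrary accretive $B$.

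From \cite{K11,K12,St} we take the idea of telescoping box norms. We combine it with adapted martingales in the spirit of \cite{CJS}, and with a cluster decomposition of resolvents modelled on the Weinberg--van Winter equation for $N$-body operators \cite[\S XIII.5]{RS}. The counterexamples use de Leeuw's transference method, Bourgain's passage from Fourier multipliers to martingale transforms \cite{Bo}, and Karagulyan's tree systems \cite{Ka}.

\subsection{Summary of the paper}

In Section \ref{sec:alg} we describe rigid and non-rigid symbols. In Section \ref{sec:ave} we state a martingale estimate and set up an algebra of averaging operators, and in Section \ref{sec:mart} we prove the estimate. In Section \ref{sec:suff} we deduce quadratic estimates for rigid operators. Section \ref{sec:nec} contains the counterexamples, and in Section \ref{sec:end} we assemble the proofs of Theorems \ref{thm:main} and \ref{thm:sum}.

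\subsection{Notation}

We write $\mc{D}$, $\mc{N}$, $\mc{R}$ for domain, null space, and range, and $\pi_\xi$ for the orthogonal projection onto $\mc{N}(D(\xi))$. We set $[m]=\{1,\dots,m\}$, and abbreviate $T\cup\{i\}$ and $T\setminus\{i\}$ to $T\cup i$ and $T\setminus i$. Finally,
\[
\Theta_t=tBD\,(I+t^2(BD)^2)^{-1}\qquad(t>0).
\]

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Rigid symbols}

For a subspace $Y\subset\C^N$, let $\Lambda(Y)$ be the subspace $\{\xi\in\R^n:D(\xi)Y=\{0\}\}$.

\begin{prop}[Structure of rigid symbols]\label{prop:rigid}
Suppose that $D$ is rigid. Then there are subspaces $Y_1,\dots,Y_m\subset\C^N$ with the following property, where $\Lambda_j=\Lambda(Y_j)$. For all $\xi\in\R^n$ and $w\in\C^N$ we can write $w=\sum w_j$ with $w_j\in Y_j$ and
\begin{equation}\label{eq:rigid}
\sum_j|w_j|\lesssim|w|,\qquad\sum_j\dist(\xi,\Lambda_j)|w_j|\lesssim|D(\xi)w|.
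\end{equation}
\end{prop}

\begin{proof}
Let $Y=\mc{N}(D(\xi_0))$ and $\pi=\pi_{\xi_0}$. By induction on $\dim Y$, we find finitely many $Y_j\subset Y$ such that \eqref{eq:rigid} holds for all $\xi$ and all $w\in Y$, with $|\pi D(\xi)w|$ in place of $|D(\xi)w|$. The proposition is the case $\xi_0=0$.

We include $Y$ in the list, which handles $\xi\in\Lambda(Y)$. The claim is homogeneous in $\xi$ and depends only on $\xi$ modulo $\Lambda(Y)$. By compactness it suffices to prove it for $\xi$ near a given unit vector $\eta\perp\Lambda(Y)$.

Set $Y'=Y\cap\mc{N}(D(\eta))$, a proper subspace of $Y$. By rigidity, $\pi D(\eta)$ is injective on $Y\ominus Y'$. We claim that $Y'=\mc{N}(D(\xi_0+s\eta))$ for small $s>0$. Suppose that $D(\xi_0+s\eta)(u+u')=0$ with $u\in Y\ominus Y'$ and $u'\perp Y$. Then $|u'|\lesssim s(|u|+|u'|)$, and applying $\pi$ gives $|u|\lesssim|u'|$. Hence $u=u'=0$, which proves the claim. So the induction hypothesis applies to $Y'$.

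Let $\pi'$ be the projection onto $Y'$, and write $w=w'+w''$ with $w'\in Y'$ and $w''\in Y\ominus Y'$. Decompose $w'=\sum w_j$ by the induction hypothesis. Since $\pi'D(\eta)=0$,
\[
|D(\xi)w'|\lesssim\sum_j\dist(\xi,\Lambda_j)|w_j|\lesssim|\pi'D(\xi)w'|\lesssim|\pi D(\xi)w|+|\xi-\eta||w''|.
\]
Moreover
\[
|w''|\lesssim|\pi D(\eta)w''|\lesssim|\pi D(\xi)w|+|D(\xi)w'|+|\xi-\eta||w''|.
\]
For $\xi$ close to $\eta$ we get $|w''|\lesssim|\pi D(\xi)w|$, and $w=w''+\sum w_j$ is the required decomposition.
\end{proof}

\subsection{Non-rigid symbols}

By Rellich's theorem \cite[\S II.6]{Kato}, the matrices $D(\xi+s\eta)$ have eigenvalues $\lambda_a(s)$ and orthonormal eigenvectors $e_a(s)$ which are analytic in $s\in\R$. The vectors $e_a(0)$ with $\lambda_a(0)=0$ form a basis of $\mc{N}(D(\xi))$. In this basis $\pi_\xi D(\eta)\pi_\xi$ is diagonal, with entries $\lambda_a'(0)$.

Call a nonzero point $\omega$ of a two-dimensional subspace $\Lambda\subset\R^n$ \emph{generic} if it minimises $\dim\mc{N}(D(\omega))$ over $\Lambda$. In that case, for $\theta\in\Lambda$, every eigenvalue of $D(\omega+s\theta)$ which vanishes at $s=0$ vanishes identically. Therefore
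\begin{equation}\label{eq:generic}
\pi_\omega D(\theta)\pi_\omega=0\qquad(\theta\in\Lambda).
\end{equation}

\begin{lem}\label{lem:nonrigid}
If $D$ is injective and not rigid, then one of the following holds.
\begin{enumerate}[(I)]
\item There are linearly independent $\xi,\eta$ such that an eigenvalue of $D(\xi+s\eta)$ has a zero of finite order at least $2$ at $s=0$.
\item There are generic points $\omega,\omega'$ of a two-dimensional subspace $\Lambda$, and a vector $\nu\in\R^n$, such that $\pi_\omega\neq\pi_{\omega'}$ and $\pi_\omega D(\nu)\pi_\omega\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
There exist $\xi,\eta$ and $w\in\mc{N}(D(\xi))$ with $\pi_\xi D(\eta)w=0\neq D(\eta)w$. The vectors $\xi,\eta$ are necessarily independent. Since $w$ is a combination of those $e_a(0)$ with $\lambda_a(0)=\lambda_a'(0)=0$, one of these has $D(\eta)e_a(0)\neq0$. If $\lambda_a\not\equiv0$, we have (I).

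Otherwise let $\Lambda$ be the span of $\xi$ and $\eta$. The point $\xi+s\eta$ is generic for all but finitely many $s$. If the null spaces at these points all coincided, they would be annihilated by $D(\eta)$ and would contain $e_a(0)$, which is impossible. So there are generic $\omega,\omega'$ with $0\neq\pi_\omega\neq\pi_{\omega'}$. Choose $\nu$ with $D(\nu)$ invertible. If $\pi_\omega D(\nu)\pi_\omega\neq0$, we have (II). If not, then (I) holds for the pair $\omega,\nu$, because $\det D(\omega+s\nu)\not\equiv0$.
\end{proof}

\section{An algebra of averaging operators}\label{sec:ave}

\subsection{The martingale estimate}

Let $X=X_1\times\dots\times X_m$ be a product of finite sets. We call the indices $j\in[m]$ \emph{directions}. Fix subspaces $Y_1,\dots,Y_m\subset\C^N$ and a function $M\colon X\to\mc{L}(\C^N)$ with $|M|\leq\kappa<1$.

Let $\mu=\mu_1\times\dots\times\mu_m$ be a product probability measure with full support. Write $E^j$ for integration in $x_j$, and $E^U=\prod_{j\in U}E^j$. For $S\subset[m]$, let $P_S$ be the orthogonal projection in $L^2(\mu:\C^N)$ onto
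\[
\sum_{j\in S}\{\text{$Y_j$-valued functions which do not depend on $x_j$}\}.
\]
If $p_T$ denotes the orthogonal projection of $\C^N$ onto $\sum_{j\in T}Y_j$, then
\begin{equation}\label{eq:P}
P_S=\sum_{T\subset S}p_TE^T\prod_{j\in S\setminus T}(I-E^j)=\sum_{U\subset S}a_UE^U,
\end{equation}
where $a_U=\sum_{T\subset U}(-1)^{|U\setminus T|}p_T$. Set $R_S=(I-P_SM)^{-1}$.

A \emph{halving scheme} is a sequence of partitions $\mc{Q}_0=\{X\},\mc{Q}_1,\dots,\mc{Q}_r$ of $X$, each a product of partitions of the $X_j$. We require that $\mc{Q}_{k+1}$ arises from $\mc{Q}_k$ by choosing one direction $i$ and cutting every cell of $X_i$ into two halves of equal size. The elements $Q$ of these partitions are called \emph{boxes}. We write $\mu_Q$ for the uniform probability measure on $Q$, and $|Q|=\mu_X(Q)$. If $W$ is one of our operators, then $W_{(k)}$ acts on each $Q\in\mc{Q}_k$ as the operator $W$ formed with $(Q,\mu_Q)$ in place of $(X,\mu)$.

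\begin{thm}[Martingale estimate]\label{thm:mart}
Let $W=R_{[m]}P_{[m]}$. For every halving scheme and every $f$,
\[
\sum_k\nm{W_{(k+1)}f-W_{(k)}f}_{L^2(\mu_X)}^2\lesssim_{m,N,\kappa}\nm{f}_{L^2(\mu_X)}^2.
\]
\end{thm}

In this section and the next, implicit constants never depend on $X$, $\mu$, $M$, $f$, or the halving scheme.

\subsection{Cluster decompositions}

Define operators $K_S$ by M\"obius inversion:
\[
R_S=\sum_{T\subset S}K_T\qquad(S\subset[m]).
\]
In particular $K_\varnothing=I$. We will use the following rule. If $F^S=\sum_{T\subset S}F_T$ and $G^S=\sum_{T\subset S}G_T$ for all $S$, then the M\"obius components of the product $F^SG^S$ are $\sum_{T\cup T'=S}F_TG_{T'}$.

A \emph{word} is a formal product of the following \emph{letters}: constant matrices, $M$, and $M^*$, which have type $\varnothing$; the operators $E^j$, of type $\{j\}$; and the operators $K_S$ and $K_S^*$, of type $S$. The \emph{type} of a word is the union of the types of its letters. A word \emph{avoids} the directions outside its type. Let $\mc{A}_S$ be the set of finite sums of words of type $S$. Constants may depend on the words under consideration.

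\begin{lem}[Bounded kernels]\label{lem:kernel}
Every $W\in\mc{A}_S$ has the form
\[
Wg(x)=\int w(x,y_S)\,g(y_S,x_{S^c})\,d\mu_S(y_S)\qquad\text{with }|w|\lesssim1.
\]
In particular $|Wg|\lesssim E^S|g|$, and $W$ is bounded on $L^p(\mu)$ for $1\leq p\leq\infty$.
\end{lem}

\begin{proof}
The property is preserved by composition, so it suffices to treat $K_S$ with $S\neq\varnothing$. We use induction on $S$. The identity $R_S=I+P_SMR_S$ gives
\[
K_S=P_SMK_S+\Xi,\qquad\Xi=\sum_{U\cup T=S,\ T\neq S}a_UE^UMK_T.
\]
Thus $K_S=R_S\Xi$, where $\Xi$ has a bounded kernel of type $S$. Starting from $R_S=I+R_SP_SM$, we find similarly that $K_S=\Xi'R_S$. Hence
\[
K_S=\sum_{T\subsetneq S}K_T\Xi+\Xi'R_S\Xi.
\]
For fixed $x_{S^c}$, the last term is bounded $L^1\to L^2\to L^2\to L^\infty$, so its kernel is bounded.
\end{proof}

Next we isolate one direction $i$. For $i\notin T$ we have $P_{T\cup i}=P_T+E^iN^T$, where $N^T=\sum_{U\subset T}a_{U\cup i}E^U$. Put $J^T=N^TMR_T$. Then
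\[
I-P_{T\cup i}M=(I-E^iJ^T)(I-P_TM).
\]
Let $G^T$ be the restriction of $(I-E^iJ^T)^{-1}$ to functions independent of $x_i$. We obtain
\[
R_{T\cup i}-R_T=R_TG^TE^iJ^T,\qquad G^TE^i=E^i+E^iN^TMR_{T\cup i}E^i.
\]
Denote the M\"obius components of $G^T$ and $J^T$ by $G_T$ and $J_T$. Then $J_T\in\mc{A}_T$ and $G_TE^i\in\mc{A}_{T\cup i}$, and
\begin{equation}\label{eq:normal}
K_{T\cup i}=\sum_{T_1\cup T_2\cup T_3=T}K_{T_1}\,E^i\,(G_{T_2}E^i)\,E^i\,J_{T_3}.
\end{equation}
The kernel of $G_TE^i$ is bounded and does not depend on $x_i$ or $y_i$. We call it the kernel of $G_T$.

\begin{lem}[Rewriting words]\label{lem:words}
Let $W$ be a word of type $S$.
\begin{enumerate}[(i)]
\item If $i\in S$, then $W$ is a finite sum of words $W'E^iJ$ of type $S$ in which $J$ avoids $i$. It is also a finite sum of words $LE^iW'$ in which $L$ avoids $i$.
\item If $S\not\subset A\subset[m]$, then $W$ is a finite sum of words $W'E^iZ$ in which $i\notin A$ and the type of $Z$ is contained in $A$.
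\item If $S=[m]$, then $W$ is a finite sum of words $W'E^iZ$ in which $Z$ has type $[m]\setminus i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the rightmost or leftmost letter whose type contains $i$. Unless it is $E^i$, apply \eqref{eq:normal} or its adjoint to it. For (ii), iterate (i), noting that the type of the right factor decreases strictly.

For (iii), let $T$ be the type of the longest right segment of $W$ whose type is not $[m]$. The next letter involves some $i\notin T$. Apply (i) with this $i$. In each resulting word, the type of $J$ contains $T$. If it equals $[m]\setminus i$, that word has the required form. Otherwise the type of $E^iJ$ is not $[m]$ and strictly contains $T$, and we repeat. This can happen at most $m$ times.
\end{proof}

\subsection{Differentiating with respect to the measure}

Fix a halving scheme. Suppose that a box $Q$ is cut in direction $i$ into $Q^+$ and $Q^-$, and let $h=\mathbf{1}_{Q^+}-\mathbf{1}_{Q^-}$. For $\theta\in(-1,1)$ we call $(Q,\theta)$ a \emph{state of direction $i$}. At this state all operators and norms are formed on $Q$, with the measure
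\[
\mu=(1+\theta h)\mu_Q.
\]
We write $\partial=d/d\theta$. Then $\partial E^i=\Delta$, where $\Delta g$ is the uniform average of $hg$ in the variable $x_i$, and $\partial\Delta=0$. For $i\notin T$ we have
\begin{equation}\label{eq:dG}
\partial R_{T\cup i}=R_{T\cup i}\,\Delta N^TM\,R_{T\cup i},\qquad
\partial G_T=\sum_{T_1\cup T_2\cup T_3=T}G_{T_1}\,\Delta J_{T_2}\,G_{T_3}.
\end{equation}
The second formula is the M\"obius inversion of $\partial G^T=G^T\Delta J^TG^T$. A formula like the first holds for $R_S^*=(I-M^*P_S)^{-1}$. So the Leibniz rule gives, for every word $W$, finite expansions
\begin{equation}\label{eq:dW}
\partial W=\sum W_1\Delta W_2,\qquad\partial^2W=\sum W_1\Delta W_2\Delta W_3
\end{equation}
in words whose types are contained in that of $W$. We call the rightmost words in these expansions the \emph{tails} of $W$ in direction $i$. A word which avoids $i$ has no such tails. The tails of a product $ZV$ are the tails of $V$, together with the words $Z'V$ where $Z'$ is a tail of $Z$.

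The kernels of words are bounded rational functions of $\theta$, so they extend smoothly to $[-1,1]$. At $\theta=\pm1$ they restrict on $Q^\pm$ to the kernels formed with $\mu_{Q^\pm}$. Indeed, the limit of $R_Sf$ solves $u-P_SMu=f$ on $Q^\pm$, and this equation has a unique solution.

Give the set of states the measure $d\sigma=\frac12|Q|(1-|\theta|)\,d\theta$, summed over $Q$. Let $\Phi(\mu)$ be a scalar quantity built from kernels and fixed functions by taking sums, products, and $\mu$-integrals. Taylor's formula gives, for each box $Q_0$,
\begin{equation}\label{eq:tele}
\int_{\{Q\subset Q_0\}}\partial^2\Phi\,d\sigma=\sum_{Q\in\mc{Q}_r,\ Q\subset Q_0}|Q|\,\Phi(\mu_Q)-|Q_0|\,\Phi(\mu_{Q_0}).
\end{equation}

\section{Proof of the martingale estimate}\label{sec:mart}

\subsection{Carleson estimates}

Call a nonnegative function $\Gamma$ on states \emph{Carleson} if $\int_{\{Q\subset Q_0\}}\Gamma\,d\sigma\lesssim|Q_0|$ for all boxes $Q_0$.

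A \emph{variable of direction $j$} ranges over the $j$-th side of $Q$. The kernel of a word of type $T$ has two arguments in each direction in $T$, and one in every other direction. A \emph{factor} is the real or imaginary part of an entry of such a kernel, with variables substituted for its arguments. A \emph{monomial} is a finite product of factors. It \emph{avoids} $A\subset[m]$ if the types of all its factors are disjoint from $A$. We write $\Ex$ for integration over all variables, each variable of direction $j$ being independently distributed according to $\mu_j$. We write $\Delta_s$ for $\Delta$ acting in the variable $s$.

\begin{lem}\label{lem:monomial}
Let $l\in A\subset[m]$. Let $\mathfrak{m}$ be a monomial which avoids $A$, with one variable $s$ of direction $l$ and at most two variables of each other direction in $A$. Then $\Ex|\Delta_s\mathfrak{m}|^2$, restricted to states of direction $l$, is Carleson.
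\end{lem}

\begin{proof}
We use downward induction on $A$.

\textbf{Step 1: a box functional.}
For $j\in A\setminus l$, call the variables of direction $j$ by the names $t_j^0,t_j^1$. Let $z$ denote the variables whose directions lie outside $A$. Each factor contains exactly one variable of each direction in $A$, so
\[
\mathfrak{m}=\prod_{\epsilon\in\{0,1\}^{A\setminus l}}\mathfrak{m}_\epsilon\big(s,(t_j^{\epsilon_j})_j,z\big).
\]
Attach to $t_j$ a uniformly distributed label $\epsilon_j\in\{0,1\}$. Put $\tau_j=(t_j,\epsilon_j)$ and $\tau_l=s$, and define $F(\tau,z)=\mathfrak{m}_\epsilon(s,t,z)$. Take two independent copies $\tau_j^0,\tau_j^1$ for each $j\in A$, and set
\[
\Phi=\Ex\prod_{\alpha\in\{0,1\}^A}F\big((\tau_j^{\alpha_j})_{j\in A},z\big).
\]
Then $|\Phi|\lesssim1$. Moreover $\Phi$ is an average of expectations of monomials which avoid $A$ and have two variables of each direction in $A$.

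\textbf{Step 2: states of direction $j\in A$.}
Here $F$ does not depend on $\theta$. Let $\mathfrak{p}$ be the product of the terms with $\alpha_j=0$. Then $\Phi$ is the expectation of the square of the average of $\mathfrak{p}$ over $\tau_j^0$. This average is affine in $\theta$, so $\partial^2\Phi\geq0$.

When $j=l$ we get $\partial^2\Phi=2\Ex|\Delta_s\mathfrak{p}|^2$. If each $\tau_k^0$ has label $0$ and each $\tau_k^1$ has label $1$, then $\mathfrak{p}=\mathfrak{m}$. Hence $\partial^2\Phi\gtrsim\Ex|\Delta_s\mathfrak{m}|^2$ at states of direction $l$.

\textbf{Step 3: states of direction $i\notin A$.}
In every factor, apply \eqref{eq:normal} or its adjoint to each letter $K_S$ or $K_S^*$ with $i\in S$, and write compositions as integrals. This introduces no variables with directions in $A$. Every resulting factor either comes from the kernel of some $G_T$ and contains no variable of direction $i$, or avoids $i$ and contains exactly one.

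Group the factors of the second kind by their variable of direction $i$. Then $\Phi$ becomes a finite linear combination of expectations, over variables of directions other than $i$, of products of bounded terms of two kinds. The first are real or imaginary parts of entries of kernels of operators $G_T$, with $T\cap A=\varnothing$. The second are integrals $\int\mathfrak{n}\,d\mu_i(u)$, where $\mathfrak{n}$ satisfies the hypothesis of the lemma for the set $A\cup i$ and the direction $i$.

A term of the second kind has derivative $\Delta_u\mathfrak{n}$, which is independent of $\theta$. By \eqref{eq:dG}, the derivative of a term of the first kind is a combination of integrals of two terms of the first kind times one term $\Delta_u\mathfrak{n}$. Differentiating twice, we find that $|\partial^2\Phi|$ is controlled by a finite sum of terms $\Ex|\Delta_u\mathfrak{n}||\Delta_{u'}\mathfrak{n}'|$. By the induction hypothesis, $|\partial^2\Phi|$ is Carleson on states of direction $i$.

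The lemma now follows from \eqref{eq:tele}. When $A=[m]$, Step 3 is vacuous, which starts the induction.
\end{proof}

\begin{prop}[Carleson estimate]\label{prop:carleson}
For every word $W$ there is a function $\gamma$ on states, independent of $\theta$, such that $\gamma^2$ is Carleson and the following holds. At a state of direction $i$, for all $b$ independent of $x_i$,
\[
\nm{\Delta Wb}_2\leq\gamma\nm{b}_\infty,\qquad\nm{\Delta Wb}_1\leq\gamma\nm{b}_2.
\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:words}(i) and \ref{lem:kernel} we may assume that $W$ avoids $i$. Let $w$ be its kernel. Both inequalities hold with $\gamma^2=\Ex|\Delta_{x_i}w|^2$, which is Carleson by Lemma \ref{lem:monomial} with $A=\{i\}$.
\end{proof}

\subsection{Square integrable data}

For a function $g$ depending on the state, put
\[
\tn{g}^2=\int\nm{g}_{L^2(\mu)}^2\,d\sigma.
\]
Define $\tn{g}_i$ in the same way, using only states of direction $i$.

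\begin{prop}\label{prop:L2}
For every word $W$ we have $\tn{\Delta Wf}\lesssim\nm{f}_{L^2(\mu_X)}$.
\end{prop}

\begin{proof}
Assume that $\nm{f}_{L^2(\mu_X)}=1$. We use induction on $m$. A word whose type is contained in $S$ acts separately on each fibre $x_{S^c}=\text{const}$. The halvings with directions in $S$ form a halving scheme on that fibre. Applying the induction hypothesis there and integrating in $x_{S^c}$, we get
\begin{equation}\label{eq:IH}
\tn{\Delta Wf}_i\lesssim1\quad\text{if $W$ has type $T$ and $T\cup i\neq[m]$.}
\end{equation}
For $m=1$ this statement is empty.

Write $\langle f\rangle=\int|f|\,d\mu_Q$. If $V$ has type $[m]$, then $\nm{Vf}_\infty\lesssim\langle f\rangle$ by Lemma \ref{lem:kernel}. For $\gamma$ as in Proposition \ref{prop:carleson}, the dyadic Carleson embedding theorem gives
\begin{equation}\label{eq:emb}
\int\gamma^2\langle f\rangle^2\,d\sigma\lesssim1.
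\end{equation}
Consequently, for all words $Z$ and $W$,
\begin{equation}\label{eq:shield}
\tn{\Delta ZE^iWf}_i\lesssim1\quad\text{if $E^iW$ has type $[m]$.}
\end{equation}
For a word $V$, define the finite number
\[
a(V)=1+\sum_i\sum_{V'}\tn{\Delta V'f}_i,
\]
where $V'$ runs over the tails of $V$ in direction $i$.

\textbf{Step 1: an energy inequality.}
For each word $V$ of type $[m]$ there are finitely many words $L$ such that
\begin{equation}\label{eq:energy}
\tn{\partial Vf}^2\lesssim a(V)\Big(1+\sum_L\tn{\Delta L^*Vf}\Big).
\end{equation}
To see this, let $v=Vf$ and $\Phi=\nm{v}_2^2$. Then
\[
\partial^2\Phi=2\nm{\partial v}_2^2+2\re\int(\partial^2v,v)\,d\mu+4\re\int(\partial v,v)h\,d\mu_Q,
\]
and $\int\partial^2\Phi\,d\sigma\lesssim1$ by \eqref{eq:tele}. By \eqref{eq:dW} and Proposition \ref{prop:carleson}, the middle term is controlled by a sum of terms $\gamma\langle f\rangle\nm{\Delta V'f}_2$, with $V'$ a tail of $V$. By \eqref{eq:emb} it contributes $O(a(V))$.

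By \eqref{eq:dW} and Lemma \ref{lem:words}(i), at a state of direction $i$ the function $\partial v$ is a sum of terms $Lb$. Here $L$ avoids $i$, the function $b$ is independent of $x_i$, and $\nm{b}_2\lesssim\nm{\Delta V'f}_2$ for some tail $V'$. Since $L$ acts separately on each slice $x_i=\text{const}$,
\[
\int(Lb,v)h\,d\mu_Q=\int(b,\Delta L^*v)\,d\mu.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:energy}.

\textbf{Step 2: a sublinear estimate.}
Let $A\subset[m]$. Call a word $V$ of type $[m]$ \emph{$A$-good} if
\begin{enumerate}[(a)]
\item $\tn{\Delta ZVf}_i\lesssim1$ for all words $Z$ and all $i\in A$, and
\item $\tn{\partial Vf}_i\lesssim1$ for all $i\notin A$.
\end{enumerate}
We claim that for every $A$-good $V$, every word $Z$, and every $\eps>0$,
\begin{equation}\label{eq:sub}
\tn{\Delta ZVf}+\tn{\partial Vf}\leq\eps\,a(V)+C_{Z,V,\eps}.
\end{equation}
By \eqref{eq:energy} it suffices to bound the first term, for all $Z$. We use downward induction on $A$. The case $A=[m]$ is immediate from (a).

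Suppose first that the type of $Z$ is contained in $A$. Directions in $A$ are handled by (a). For $i\notin A$, put
\[
\widetilde V=E^iZV,\qquad c=\tn{\Delta ZVf}_i.
\]
The word $\widetilde V$ is $(A\cup i)$-good. Indeed, (a) follows from (a) for $V$ and from \eqref{eq:shield}, while $\partial\widetilde V=E^iZ\,\partial V$ in directions outside $A\cup i$. The tails of $\widetilde V$ are those of $V$, words $Z'V$ in directions in $A$, and the word $ZV$ in direction $i$. Hence $a(\widetilde V)\lesssim a(V)+c$.

In direction $i$ we have $\partial\widetilde V=\Delta ZV+E^iZ\,\partial V$. So (b) and the induction hypothesis give, for every $\eps>0$,
\[
c\leq\tn{\partial\widetilde Vf}+C\leq\eps\,(a(V)+c)+C_\eps.
\]
Absorbing $c$ proves \eqref{eq:sub} for these $Z$. It also shows that $a(\widetilde V)\lesssim a(V)$.

For any other $Z$, Lemma \ref{lem:words}(ii) expresses $ZV$ as a sum of words $Z'\widetilde V$, with $\widetilde V$ of the form just considered. Now \eqref{eq:sub} follows from the induction hypothesis for $\widetilde V$.

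\textbf{Step 3: completing the proof.}
Let $W$ have type $[m]\setminus i$, and put $V=E^iW$. By \eqref{eq:shield} and \eqref{eq:IH}, the word $V$ is $\{i\}$-good, and
\[
a(V)\lesssim1+\tn{\Delta Wf}_i=1+\tn{\partial Vf}_i.
\]
Thus \eqref{eq:sub} gives $a(V)\lesssim1$. It follows that $\tn{\Delta Wf}_i\lesssim1$, and that $\tn{\Delta ZE^iWf}\lesssim1$ for all $Z$. By Lemma \ref{lem:words}(iii), the latter bound covers all words of type $[m]$. The remaining cases are contained in \eqref{eq:IH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
The operator $W$ is a sum of words. Fix a box $Q$ which is cut in direction $i$, and let $v(\theta)=Wf$ at the state $(Q,\theta)$. Taylor's formula, together with the Sobolev inequality for $\partial v$ on $(-1/2,1/2)$, gives
\[
\nm{v(\pm1)-v(0)}_{L^2(\mu_Q)}^2\lesssim\int_{-1}^1\big(\nm{\partial v}_{L^2(\mu_Q)}^2+\nm{\partial^2v}_{L^2(\mu_Q)}^2\big)(1-|\theta|)\,d\theta.
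\]
If $b$ is independent of $x_i$ and $Z$ is a word, then $\nm{Zb}_{L^2(\mu_Q)}\lesssim\nm{b}_2$ by Lemma \ref{lem:kernel}. So by \eqref{eq:dW}, the integrand is controlled by finitely many terms $\nm{\Delta W'f}_2^2$. Multiply by $|Q|$, sum over $Q$, and apply Proposition \ref{prop:L2}.
\end{proof}

\section{Quadratic estimates for rigid operators}\label{sec:suff}

\begin{thm}\label{thm:suff}
Suppose that $D$ is rigid, not necessarily injective, and that $B$ is accretive. Then
\begin{equation}\label{eq:quad}
\int_0^\infty\nm{\Theta_tg}_2^2\,\frac{dt}{t}\lesssim\nm{g}_2^2\qquad(g\in L^2).
\end{equation}
\end{thm}

\begin{proof}
After multiplying $B$ by a large constant, we have $B^{-1}=I-M$ with $\nm{M}_\infty<1$. Let $Y_j$ and $\Lambda_j$ be as in Proposition \ref{prop:rigid}, and let $p_j$ be the projection onto $Y_j$.

\textbf{Step 1: lifting to a product space.}
Fix $\ell>0$. Let $X_j$ be a cube of sidelength $\ell$ in $\Lambda_j^\perp$, and give $X=\prod X_j$ its normalised Lebesgue measure. For a function $g$ on $\R^n$, set
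\[
\tilde g(x,v)=g(x+v_1+\dots+v_m)\qquad(x\in\R^n,\ v\in X).
\]
This is an isometry $L^2\to L^2(\R^n\times X)$. Its adjoint is
\[
\mc{S}F(x)=\int_XF(x-v_1-\dots-v_m,v)\,dv,
\]
and $\mc{S}(\tilde MF)=M\mc{S}F$.

Let $E_k^j$ be the conditional expectation in $v_j$ onto dyadic subcubes of sidelength $\ell_k=2^{-k}\ell$. Define $P_k$ by \eqref{eq:P}, with $S=[m]$ and with $E_k^j$ in place of $E^j$. These projections increase to $I$, since the $Y_j$ span $\C^N$. Set
\[
y_k=(I-P_k\tilde M)^{-1}P_k(I-\tilde M)\tilde g.
\]
Then $y_k\in\mc{R}(P_k)$ and $P_k(I-\tilde M)(\tilde g-y_k)=0$. Also
\[
\tilde g-y_k=(I-P_k\tilde M)^{-1}(I-P_k)\tilde g\to0.
\]
Put $d_0=y_0$ and $d_k=y_k-y_{k-1}$ for $k\geq1$. We have
\begin{equation}\label{eq:dk}
g=\sum_k\mc{S}d_k,\qquad d_k\in\mc{R}(P_k),\qquad P_{k-1}(I-\tilde M)d_k=0\quad(k\geq1).
\end{equation}
Each dyadic generation is reached from the previous one by at most $mn$ halvings. So Theorem \ref{thm:mart}, applied for each $x$, gives
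\begin{equation}\label{eq:sumdk}
\sum_k\nm{d_k}_2^2\lesssim\nm{g}_2^2.
\end{equation}
Here one first replaces $\tilde M$ and $\tilde g$ by their averages over a very fine dyadic partition of $X$, which reduces matters to finite sets. One then passes to the limit for finitely many $k$ at a time.

\textbf{Step 2: the estimate for $t\leq\ell_k$.}
Write $\rho_t=(I+itD)^{-1}$. The identity $I=\rho_t+itD\rho_t$ and bisectoriality give
\begin{equation}\label{eq:lowhigh}
\nm{\Theta_tu}_2\lesssim\nm{tD\rho_tu}_2,\qquad\nm{\Theta_tBu}_2\lesssim\nm{\rho_tu}_2.
\end{equation}
By \eqref{eq:P} we can write $d_k=\sum_jF_j$, with $F_j=p_jE_k^jF_j$ and $\nm{F_j}_2\lesssim\nm{d_k}_2$. Let $u_j=\mc{S}F_j$. Translating $u_j$ by $z\in\Lambda_j^\perp$ amounts to translating $F_j$, extended by zero, in the variable $v_j$. Since $F_j$ is piecewise constant in $v_j$ at scale $\ell_k$,
\[
\nm{u_j(\cdot+z)-u_j}_2^2\lesssim(|z|/\ell_k)\nm{d_k}_2^2.
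\]
Average over $|z|\leq t$ and use Plancherel's theorem to get
\[
\nm{\min(1,t\dist(\xi,\Lambda_j))\,\hat u_j}_2^2\lesssim(t/\ell_k)\nm{d_k}_2^2.
\]
For $w\in Y_j$ we have $|tD(\xi)\rho_t(\xi)w|\lesssim\min(1,t\dist(\xi,\Lambda_j))|w|$. Hence
\[
\nm{\Theta_t\mc{S}d_k}_2\lesssim(t/\ell_k)^{1/2}\nm{d_k}_2.
\]

\textbf{Step 3: the estimate for $t\geq\ell_k$ and $k\geq1$.}
Write $\mc{S}d_k=Bu$, where $u=\mc{S}F$ and $F=(I-\tilde M)d_k$. By \eqref{eq:dk}, $E_k^jp_jF=0$. Thus the Poincar\'e inequality gives, for Schwartz functions $\psi$,
\[
|\langle p_ju,\psi\rangle|=|\langle p_jF,(I-E_k^j)\tilde\psi\rangle|\lesssim\ell_k\nm{d_k}_2\nm{\dist(\xi,\Lambda_j)\hat\psi}_2.
\]
By duality,
\[
\nm{(1+t\dist(\xi,\Lambda_j))^{-1}p_j\hat u}_2\lesssim(\ell_k/t)\nm{d_k}_2.
\]
If $e$ is a unit vector, then $w=\rho_t(\xi)^*e$ satisfies $|w|+t|D(\xi)w|\leq2$. Decomposing $w$ as in \eqref{eq:rigid}, we find that
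\[
|\rho_t(\xi)z|\lesssim\sum_j(1+t\dist(\xi,\Lambda_j))^{-1}|p_jz|\qquad(z\in\C^N).
\]
With \eqref{eq:lowhigh}, this yields $\nm{\Theta_t\mc{S}d_k}_2\lesssim(\ell_k/t)\nm{d_k}_2$.

Combining the two estimates, for $t\leq\ell$ we have
\[
\nm{\Theta_tg}_2\lesssim\sum_k\min(t/\ell_k,\ell_k/t)^{1/2}\nm{d_k}_2.
\]
Schur's test and \eqref{eq:sumdk} bound the integral in \eqref{eq:quad} over $(0,\ell)$, uniformly in $\ell$.
\end{proof}

\section{Unbounded spectral projections}\label{sec:nec}

In this section $D$ need not be injective. Call $D$ \emph{stable} if it satisfies statement (iv) of Theorem \ref{thm:main}. We continue to write $\rho_t=(I+itD)^{-1}$, now for $t\in\R$.

\subsection{Transference to tori}

For a function $F$ on $\R\setminus\{0\}$ and $T>1$, set
\[
\mc{I}_T[F]=\frac1{2i}\int_{1/T}^T\big(F(-t)-F(t)\big)\,\frac{dt}{t}.
\]
A direct computation shows that for $\alpha,\beta>0$,
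\begin{equation}\label{eq:symbol}
\lim_{T\to\infty}\mc{I}_T\bigg[\frac1{(1+it\beta)(1-it\alpha)}\bigg]=\frac\pi2\,\frac{\beta-\alpha}{\beta+\alpha}.
\end{equation}

Let $\iota_k\colon\Z^d\to\R^n$ be homomorphisms such that for each $q\neq0$, we have $\iota_kq\neq0$ for all large $k$. By equicontinuity in $t$, we may pass to a subsequence along which the limits
\[
r_t(q)=\lim_{k\to\infty}\rho_t(\iota_kq)\qquad(q\in\Z^d,\ t\neq0)
\]
exist. Let $r_t$ denote the corresponding Fourier multiplier on $L^2(\T^d:\C^N)$.

\begin{lem}\label{lem:transfer}
Suppose that $D$ is stable. Then for $p\in\{1,2\}$, all $T$, and all $M\in L^\infty(\T^d:\mc{L}(\C^N))$,
\[
\nm{\mc{I}_T[(r_tM)^pr_t]}\lesssim\nm{M}_\infty^p,
\]
with a constant depending only on $D$.
\end{lem}

\begin{proof}
\textbf{Step 1: uniform bounds on $\R^n$.}
For $M$ on $\R^n$ with $\nm{M}_\infty\leq1/2$, let $B=(I-M)^{-1}$ and
\[
\Sigma_T(M)=\mc{I}_T[(I-M+itD)^{-1}]=\big(\arctan(TBD)-\arctan(BD/T)\big)B.
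\]
The function $\arctan z-\frac\pi2\sgn(z)z^2(1+z^2)^{-1}$ decays polynomially at $0$ and $\infty$ on bisectors. So if $\sgn(BD)$ is bounded, then $\sup_T\nm{\Sigma_T(M)}<\infty$.

We claim that this bound is uniform over some ball $\nm{M}_\infty\leq\delta$. If not, there are $M_k$ with $\nm{M_k}_\infty\to0$, numbers $T_k$, and unit vectors $f_k$ with $\nm{\Sigma_{T_k}(M_k)f_k}_2>k$. By the resolvent identity, this inequality persists for every $M$ with $\nm{M}_\infty\leq1/2$ which agrees with $M_k$ on a sufficiently large ball. Translate these balls so that they are disjoint, and patch the corresponding translates of $M_k$ for $k\geq k_0$. We obtain a single $M$ of arbitrarily small norm with $\sup_T\nm{\Sigma_T(M)}=\infty$. This contradicts stability.

Since $(I-M+itD)^{-1}=\sum_{p\geq0}(\rho_tM)^p\rho_t$, Cauchy's estimates now give
\[
\nm{\mc{I}_T[(\rho_tM)^p\rho_t]}\lesssim\nm{M}_\infty^p\qquad(p=1,2).
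\]

\textbf{Step 2: passing to the torus.}
Let $M,f,g$ be trigonometric polynomials on $\T^d$. Transplant them to $\R^n$ by replacing each frequency $q$ with $\iota_kq$. This does not increase $\nm{M}_\infty$. Multiply $f$ and $g$ by $R^{-n/2}\chi(x/R)$, where $\chi\in C_c^\infty$ and $\nm{\chi}_2=1$, and apply the estimate of Step 1. Letting $R\to\infty$ and then $k\to\infty$ gives
\[
|\langle\mc{I}_T[(r_tM)^pr_t]f,g\rangle|\lesssim\nm{M}_\infty^p\nm{f}_2\nm{g}_2.
\]
A general $M$ is the strong limit of its Fej\'er means.
\end{proof}

\subsection{Multiple zeros}

\begin{prop}\label{prop:I}
If $D$ satisfies condition (I) of Lemma \ref{lem:nonrigid}, then $D$ is not stable.
\end{prop}

\begin{proof}
\textbf{Step 1: approximate eigenfunctions.}
Let $\lambda(s)$ be the eigenvalue in (I), with eigenvector $e(s)$, and let $e=e(0)$. Let $\Lambda$ be the span of $\xi$ and $\eta$. For small $s\neq0$, put $\zeta_s=(\xi+s\eta)/\lambda(s)$.

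Fix $\theta\in\Lambda$ and write $\zeta_s+\theta=R(\xi+s'\eta)$. Since $\lambda(s)=o(s)$, we have $R\lambda(s)\to1$ and $s'/s\to1$ as $s\to0$. Since the zero of $\lambda$ has finite order, the eigenvalue $R\lambda(s')$ tends to $1$. Also $e(s')\to e$. By homogeneity,
\begin{equation}\label{eq:flat}
\lim_{s\to0}\rho_t(\alpha\zeta_s+\theta)e=(1+it\alpha)^{-1}e\qquad(\alpha\in\R\setminus\{0\},\ \theta\in\Lambda),
\end{equation}
locally uniformly in $t$.

\textbf{Step 2: a tree of frequencies.}
Take the full binary tree of depth $K$. Number its vertices $u=1,\dots,d$ so that ancestors come first, and call the children of an interior vertex $u^-$ and $u^+$. Order the vertices a second time, so that each interior $u$ comes after the subtree of $u^-$ and before the subtree of $u^+$. Let $o(u)$ be the position of $u$ in this second order. Fix $b>1$. Put $\alpha_u=-b^{o(u)}$ for interior vertices, and $\alpha_u=b^{o(u)}$ for leaves.

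Define $\iota_kq=\sum_uq_u\alpha_u\zeta_{s(u,k)}$, choosing $s(1,k),\dots,s(d,k)$ successively, each sufficiently small in terms of $k$ and the previous choices. Since $|\zeta_s|\to\infty$, these homomorphisms are admissible. By \eqref{eq:flat} we can arrange that
\[
r_t(q)e=(1+it\alpha_u)^{-1}e\quad\text{if the last nonzero entry of $q$ is $q_u=1$.}
\]
Define subsets of $\T^d$ by $\Omega_1=\T^d$ and $\Omega_{u^\pm}=\Omega_u\cap\{\pm\cos\vartheta_u>0\}$. Let $f_u=e^{i\vartheta_u}\mathbf{1}_{\Omega_u}$. The set $\Omega_u$ depends only on the variables before $\vartheta_u$. Hence the $f_u$ are orthogonal, and $r_t(f_ue)=(1+it\alpha_u)^{-1}f_ue$.

\textbf{Step 3: testing.}
Let $f$ be the sum of the $f_u$ over interior vertices, and let $g$ be the sum over leaves. Then $\nm{f}_2=\sqrt K$ and $|g|=1$ almost everywhere. Put $M=gI$. In $\langle\mc{I}_T[r_tMr_t]fe,ge\rangle$, let $T\to\infty$ and then $b\to\infty$. By \eqref{eq:symbol}, the limit is
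\[
\frac\pi2\sum_{u\text{ interior}}\ \sum_{v\text{ leaf}}\sgn(o(v)-o(u))\int_{\Omega_v}f_u=\frac\pi2\sum_{u\text{ interior}}\int_{\Omega_u}|\cos\vartheta_u|=K.
\]
If $D$ were stable, Lemma \ref{lem:transfer} would give $K\lesssim\sqrt K$ for all $K$.
\end{proof}

\subsection{Rotating null spaces}

\begin{prop}\label{prop:II}
If $D$ satisfies condition (II) of Lemma \ref{lem:nonrigid}, then $D$ is not stable.
\end{prop}

\begin{proof}
After rescaling $\nu$, there is a unit vector $e$ with $\pi_\omega D(\nu)\pi_\omega e=e$. The matrix $\pi_\omega-\pi_{\omega'}$ is nonzero, Hermitean, and traceless, so its range is not contained in $\C e$. Choose unit vectors $u$ and $u'\perp e$ with $(\pi_\omega u,u')\neq(\pi_{\omega'}u,u')$.

\textbf{Step 1: the limiting multiplier.}
Block inversion shows that for all $\zeta,\theta\in\R^n$,
\begin{equation}\label{eq:limit}
\lim_{|R|\to\infty}\rho_t(R\zeta+\theta)=(I+it\pi_\zeta D(\theta)\pi_\zeta)^{-1}\pi_\zeta,
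\end{equation}
locally uniformly in $t\neq0$. Let $\omega_1,\dots,\omega_K$ alternate between $\omega$ and $\omega'$. On $\Z^K\times\Z\times\Z$ define
\[
\iota_k(q,a,c)=\sum_{l=1}^Kq_lR_l\omega_l+a\nu+cR_{K+1}\omega,
\]
choosing $R_1,\dots,R_{K+1}$ successively, each sufficiently large in terms of $k$ and the previous choices. By \eqref{eq:limit} and \eqref{eq:generic}, we obtain
\[
r_t(q,a,1)e=(1+ita)^{-1}e,\qquad r_t(q,0,0)=\pi_{\omega_l},
\]
where in the second formula $q\neq0$ and $q_l$ is its last nonzero entry.

Write $(\vartheta,\phi,\psi)$ for the variables on $\T^K\times\T\times\T$. Let $\epsilon_l=\sgn\cos\vartheta_l$, and let $\Ex_l$ be the conditional expectation given $\epsilon_1,\dots,\epsilon_l$. For a scalar function $F$ of $\epsilon=(\epsilon_1,\dots,\epsilon_K)$, summation by parts gives
\[
(r_t(Fu),u')=\mc{T}F,\qquad\mc{T}=\sum_{l=0}^Kc_l\Ex_l.
\]
Here $|c_l|=|((\pi_\omega-\pi_{\omega'})u,u')|>0$ for $1\leq l<K$.

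\textbf{Step 2: testing.}
Let $o(\epsilon)$ be the position of $\epsilon$ in the lexicographic order. Let $\alpha=b^{o(\epsilon)}$ for an integer $b>1$, and let $\chi^\pm=e^{i\psi\pm i\alpha\phi}$. Set $f=\chi^-e$ and $g=G\chi^+e$, where $G$ is any function of $\epsilon$. Then
\[
r_tf=(1-it\alpha)^{-1}f,\qquad r_tg=(1+it\alpha)^{-1}g.
\]
Define matrix functions by $M_1v=\chi^+(v,u')e$ and $M_2v=\overline{\chi^-}(v,e)u$. Since $u'\perp e$, we have $M_1r_tf=0$. Suppose that $D$ is stable. Apply Lemma \ref{lem:transfer} with $p=2$ to $M_1+M_2$ and to $M_2$, and subtract. This gives
\[
|\langle\mc{I}_T[r_tM_1r_tM_2r_t]f,g\rangle|\lesssim\nm{G}_2.
\]
Moreover
\[
\langle r_tM_1r_tM_2r_tf,g\rangle=\big\langle(1+it\alpha)^{-1}\,\mc{T}\big[(1-it\alpha)^{-1}\big],G\big\rangle.
\]
Let $T\to\infty$ and then $b\to\infty$. By \eqref{eq:symbol}, the function
\[
H(\epsilon)=\sum_{\epsilon'}\sgn(o(\epsilon)-o(\epsilon'))\,(\mc{T}\mathbf{1}_{\{\epsilon'\}})(\epsilon)
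\]
is bounded in $L^2$, uniformly in $K$.

Sorting $\epsilon'$ by the first place at which it differs from $\epsilon$, we see that $\Ex_l$ contributes $\sum_{j>l}2^{l-j}\epsilon_j$ to this sum. Thus
\[
H=\sum_{j=1}^Kh_j\epsilon_j,\qquad h_j=\sum_{l<j}2^{l-j}c_l.
\]
Since $2h_{j+1}-h_j=c_j$, we get $\nm{H}_2^2=\sum|h_j|^2\gtrsim K-1$. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The adjoint of $BD$ is similar to $B^*D$. So by McIntosh's theorem \cite{M86}, the estimate \eqref{eq:quad} for both $B$ and $B^*$ implies that $BD$ and $DB$ have bounded $H^\infty$ functional calculus. Thus Theorem \ref{thm:suff} shows that (i) implies (ii). Clearly (ii) implies (iv). Lemma \ref{lem:nonrigid} and Propositions \ref{prop:I} and \ref{prop:II} show that (iv) implies (i).

Assume (i), and set
\[
\widetilde D=\begin{bmatrix}0&D\\D&0\end{bmatrix},\qquad\widetilde B=\begin{bmatrix}I&0\\0&B\end{bmatrix}.
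\]
A constant unitary matrix conjugates $\widetilde D$ to $D\oplus(-D)$, so $\widetilde D$ is rigid and injective. Hence $\sgn(\widetilde B\widetilde D)$ is bounded. It follows that $\widetilde B\widetilde D$ and $((\widetilde B\widetilde D)^2)^{1/2}$ have the same domain and comparable norms. Since $(\widetilde B\widetilde D)^2=DBD\oplus BD^2$, applying this to vectors $(u,0)$ gives (iii).

Finally assume (iii), and let $L=DBD$. Since (iii) applies to $B^*$, the operator $D(L^*)^{-1/2}$ has a bounded extension $U$. Given $g\in L^2$, use the Lax--Milgram theorem to find $u_t\in\mc{D}(D)$ with
\[
u_t=tD(g-tBDu_t).
\]
Then $u_t=tL^{1/2}(I+t^2L)^{-1}U^*g$. Injective maximal accretive operators satisfy quadratic estimates \cite{M86}, so $\int_0^\infty\nm{u_t}_2^2\,dt/t\lesssim\nm{g}_2^2$. We have $g=tBDu_t+z_t$ with $tDz_t=u_t$, and therefore $\nm{\Theta_tg}_2\lesssim\nm{u_t}_2$ by bisectoriality. This proves \eqref{eq:quad} for every accretive $B$, and (ii) follows.
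\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $\nu,\omega,\omega'$ be the first three coordinate vectors, and let $\Lambda$ be the span of $\omega$ and $\omega'$. For nonzero $\xi\in\Lambda$,
\[
\mc{N}(D(\xi))=\{(0,v):v\in\C^n,\ \xi\cdot v=0\}\oplus\C.
\]
So $\omega$ and $\omega'$ are generic, and $\pi_\omega\neq\pi_{\omega'}$. The matrix $\pi_\omega D(\nu)\pi_\omega$ acts as the identity on the last summand. Proposition \ref{prop:II} applies.
\end{proof}

\end{document}
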